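\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bfm}{\mathbf{m}}

\begin{document}
\title{Joint universality for shifted convolution Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M41; Secondary: 11F30}
\keywords{Joint universality, shifted convolution, Hecke eigenvalues}

\begin{abstract}
Let $\lambda(n)$ be the Hecke eigenvalues of a holomorphic cusp form of level one. We prove that the series $\sum_n\lambda(n)\lambda(n+h)n^{-s}$ with distinct shifts $h\ge1$ are jointly strongly universal in $3/4<\sigma<1$, and that the series $\sum_n\lambda(n+h)n^{-s}$ are jointly strongly universal in $1/2<\sigma<1$.
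\end{abstract}

\maketitle

\section{Introduction and statement of main result}
Let $f(z)=\sum_{n\ge1}\lambda(n)n^{(\kappa-1)/2}e(nz)$ be a normalized cuspidal Hecke eigenform of weight $\kappa$ for $\mathrm{SL}_2(\mathbb{Z})$, where $e(z)=\exp(2\pi iz)$. For a positive integer $h$ and $\sigma=\Re s>1$, put
\[
D(s;h):=\sum_{n=1}^\infty\frac{\lambda(n)\lambda(n+h)}{n^s},\qquad
E(s;h):=\sum_{n=1}^\infty\frac{\lambda(n+h)}{n^s}.
\]
The first is the shifted convolution Dirichlet series of $f$, and the second is an analogue of the Hurwitz zeta-function. They converge, and are analytic, for $\sigma>3/4$ and $\sigma>1/2$ respectively.

The Linnik--Ibragimov conjecture (see \cite{Mat,St}) predicts, informally, that a Dirichlet series which continues beyond its half-plane of absolute convergence and satisfies natural growth conditions is universal. We confirm the prediction for these two families.

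\begin{theorem}\label{th:main}
Let $h_1,\ldots,h_J$ be distinct positive integers. For $1\le j\le J$, let $K_j$ be a compact subset of the strip $3/4<\sigma<1$ with connected complement, and let $g_j$ be continuous on $K_j$ and analytic in its interior. Then, for every $\varepsilon>0$,
\[
\liminf_{T\to\infty}\frac1T\operatorname{meas}\Bigl\{\tau\in[0,T]:\max_{1\le j\le J}\max_{s\in K_j}\bigl|D(s+i\tau;h_j)-g_j(s)\bigr|<\varepsilon\Bigr\}>0 .
\]
The same holds for $E(s;h_1),\ldots,E(s;h_J)$ in the strip $1/2<\sigma<1$.
\end{theorem}

The theorem is unconditional, and the $g_j$ may have zeros. The number $3/4$ comes only from the known mean square bound for shifted convolution sums. We show that the random model of $D(s;h)$ has full support on all of $1/2<\sigma<1$, but we do not prove universality of $D(s;h)$ for $\sigma\le3/4$.

In the random model, $n^{-i\tau}$ is replaced by a random completely multiplicative function. The result is neither a sum nor a product of independent terms, so the usual rearrangement theorem in Hilbert space does not apply. Instead we bias the values at the primes. The terms linear in the bias can be prescribed. Terms containing several biased primes must be cancelled by new biases at larger primes, and so on, and this process stops only if every round gains something. To obtain a gain, we let the bias depend on the random values at many small primes. A multinomial coefficient then reduces the non-linear terms with $\log n\approx x$ by a factor $\exp(-cx/(\log x\log\log x))$. This is less than any power of $n$, but it suffices because $\int^\infty dx/(x\log x\log\log x)$ diverges. Section 2 reduces the theorem to the random model, Section 3 contains the arithmetic, and Sections 4 and 5 carry out the construction.

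We next recall earlier work. After Voronin's theorem \cite{Vo}, Bagchi and Gonek treated Hurwitz zeta-functions with rational or transcendental parameter (see \cite{Mat,St}), and Laurin\v{c}ikas and Matsumoto \cite{LM} proved the universality of $L(s,f)$. Lee, Nakamura and Pa\'nkowski \cite{LNP1,LNP2} derived joint universality from orthogonality of coefficients on short intervals, for Euler products and for Lerch zeta-functions with transcendental parameter. We use their principle to separate the linear terms. All these results rest on Euler products or on linearly independent frequencies. For dependent frequencies there are the weak universality theorems of Sourmelidis and Steuding \cite{SS} and Mine \cite{Mi} for algebraic Hurwitz parameters. Shifted convolution series go back to Selberg \cite{Se}, and their continuation and special values are studied in \cite{HH,Ju,MO}. We know of no earlier result on their universality or on their zeros in the critical strip.

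Theorem \ref{th:main} has the following consequences, which also hold for $E(s;h)$ with $1/2$ in place of $3/4$.

\begin{cor}
Let $G$ be a non-constant polynomial in $J$ variables and let $3/4<\sigma_1<\sigma_2<1$. For large $T$, the function $G(D(s;h_1),\ldots,D(s;h_J))$ has $\gg T$ zeros with $\sigma_1<\sigma<\sigma_2$ and $0<\Im s<T$.
\end{cor}

\begin{cor}
For $3/4<\sigma<1$ and $N\ge1$, the vectors $(D^{(k)}(\sigma+i\tau;h_j))_{j\le J,\,0\le k<N}$, $\tau\in\mathbb{R}$, are dense in $\mathbb{C}^{JN}$.
\end{cor}

For the first, choose linear $g_j$ such that $G(g_1,\ldots,g_J)$ has an isolated zero at $(\sigma_1+\sigma_2)/2$ and apply Rouch\'e's theorem. The second follows from Cauchy's formula.

\section{Proof of Theorem \ref{th:main}}
Assume $h_1<\cdots<h_J$. Let $u$ be either $\lambda$ or the constant $1$, and put $\sigma_u=3/4$ or $1/2$ accordingly. Write
\[
a_j(n):=u(n)\lambda(n+h_j).
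\]
Recall that $\lambda$ is real and multiplicative, and that $|\lambda(n)|\le d_2(n)$ by Deligne's theorem, where $d_2$ is the divisor function. The letters $p$ and $\ell$ denote primes.

\begin{proposition}\label{pro:ms}
Let $\sigma_0>\sigma_u$. Then $A(y):=\sum_{n\le y}a_j(n)\ll y^{\sigma_0}$, and uniformly for $T\ge1$ and $1\le N\le N'\le3N$,
\[
\frac1T\int_{-T}^T\Bigl|\sum_{N<n\le N'}a_j(n)n^{-it}\Bigr|^2dt\ll N^{2\sigma_0}.
\]
\end{proposition}

\begin{proof}
For $u=\lambda$ we quote the bound $\int_Y^{2Y}|A(y)|^2dy\ll_{f,h_j,\epsilon}Y^{2+\epsilon}$ from \cite[Theorem 1.2]{NPR} (see also \cite{Ju,Ve}). As $a_j(n)\ll n^\epsilon$, it implies $A(y)\ll y^{2/3+\epsilon}$. For $u=1$ the bound $A(y)\ll y^{1/2+\epsilon}$ is classical.

If $T\ge N$, the mean value theorem for Dirichlet polynomials gives the second claim. If $T<N$, Gallagher's lemma \cite{Ga} bounds its left side by
\[
\ll N^{2\sigma_0}+\frac TN\int_N^{3N}\bigl|A(ye^{1/T})-A(y)\bigr|^2dy,
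\]
where the first term accounts for the intervals $(y,ye^{1/T}]$ containing $N$ or $N'$. For $u=\lambda$, estimate one factor of the square trivially by $N^{1+\epsilon}/T$ and the other in mean square. This gives $O(N^{3/2+2\epsilon})$. For $u=1$, we may replace $A$ by $A_0(y)=\sum_{n\le y}\lambda(n)$ at a cost of $O(N^{1+\epsilon})$. Plancherel's theorem and the bound $\int_{-V}^V|L(\sigma_0+it,f)|^2dt\ll V$ of \cite{Po} give
\[
\int_0^\infty\frac{|A_0(ye^{1/T})-A_0(y)|^2}{y^{2\sigma_0+1}}dy\ll\int_{-\infty}^\infty\frac{|L(\sigma_0+it,f)|^2}{T^2+t^2}dt\ll\frac1T,
\]
which completes the proof.
\end{proof}

Let $\Omega$ be the product of unit circles indexed by the primes, with Haar probability measure $m_H$. Extend $\omega\in\Omega$ to a completely multiplicative function, and define
\begin{equation}\label{eq:blocks}
F_j(s;\omega):=\sum_{x=0}^\infty\ \sum_{e^x\le n<e^{x+1}}\frac{a_j(n)\omega(n)}{n^s}.
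\end{equation}
Fix a closed rectangle $\mathcal{R}$ in the strip $\sigma_1\le\sigma\le\sigma_2$, where $1/2<\sigma_1<\sigma_2<1$. By orthogonality and partial summation, the maximum modulus on $\mathcal R$ of the $x$-th block has mean $O(e^{(1/2+\epsilon-\sigma_1)x})$. So \eqref{eq:blocks} converges uniformly on $\mathcal{R}$ almost surely. The next lemma is the main point of the paper.

\begin{lemma}\label{lem:supp}
For all polynomials $g_1,\ldots,g_J$ and every $\varepsilon>0$,
\[
m_H\Bigl\{\omega:\max_j\max_{s\in\mathcal{R}}|F_j(s;\omega)-g_j(s)|<\varepsilon\Bigr\}>0 .
\]
\end{lemma}

We deduce Theorem \ref{th:main}. By Mergelyan's theorem we may assume that the $g_j$ are polynomials and that $K_j=\mathcal{R}$ with $\sigma_1>\sigma_u$. Let $c>0$ be the measure in Lemma \ref{lem:supp}. For large $x$, the partial sums of \eqref{eq:blocks} over $n<e^x$ are within $2\varepsilon$ of the $g_j$ on an open set of measure at least $c/2$ in a finite-dimensional torus. By the Kronecker--Weyl theorem, the $\tau$ for which $(p^{-i\tau})_p$ lies in this set have lower density at least $c/2$. For $\sigma_u<\sigma_0<\sigma_1$, Proposition \ref{pro:ms} and partial summation give
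\[
\frac1T\int_0^T\max_{s\in\mathcal{R}}\Bigl|\sum_{n\ge e^x}\frac{a_j(n)}{n^{s+i\tau}}\Bigr|d\tau\ll e^{(\sigma_0-\sigma_1)x}.
\]
So for large $x$ all the tails are smaller than $\varepsilon$ outside a set of upper density $c/4$. This proves Theorem \ref{th:main} with $3\varepsilon$ in place of $\varepsilon$.

\section{Two lemmas on Hecke eigenvalues}
The first lemma says that the sequences $n\mapsto\lambda(rn+h)$ are almost orthogonal. For $Q=1$, bilinear estimates of this kind are due to Pitt \cite{Pi} and to Assing, Blomer and Li \cite{ABL}. We need only very small $r$, but we need progressions, so we give a proof by Selberg's method of Poincar\'e series \cite{Se}.

\begin{lemma}\label{lem:orth}
There is $\eta\in(0,1/100)$ such that for fixed $h\ge1$, $N\ge2$, $Q\le N^\eta$, any integer $c$ and any complex numbers $z_r$,
\[
\sum_{\substack{N<n\le2N\\ n\equiv c\,(Q)}}\Bigl|\sum_{r\le N^\eta}z_r\lambda(rn+h)\Bigr|^2\ll\frac NQ(\log N)^3\sum_r|z_r|^2d_2\bigl((rc+h,Q)\bigr)^2 .
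\]
\end{lemma}

\begin{proof}
Put $w(t)=t^{\kappa-1}\int_1^2y^{\kappa-2}e^{-4\pi ty}dy$. We claim that for positive integers $a_i,b_i\le H\le M^{1/2}$ with $a_1b_2\ne a_2b_1$,
\begin{equation}\label{eq:corr}
\Sigma:=\sum_{n\ge1}\lambda(a_1n+b_1)\lambda(a_2n+b_2)w(n/M)\ll H^{O(1)}M^{4/5}.
\end{equation}
With $\beta_i=b_i/a_i$, the function
\begin{align*}
G_i(z)&:=a_i^{-(\kappa+1)/2}\sum_{t\bmod a_i}e(-\beta_it)f\Bigl(\frac{z+t}{a_i}\Bigr)\\
&=\sum_{n>-\beta_i}\lambda(a_in+b_i)(n+\beta_i)^{(\kappa-1)/2}e((n+\beta_i)z)
\end{align*}
is a cusp form for $\Gamma(a_i)$. Hence $\Psi=(\Im z)^\kappa G_1\overline{G_2}$ is invariant under $\Gamma(q)$, where $q=3a_1a_2$, and $\Psi\ll H$. Let $\mu=q(\beta_1-\beta_2)$, a non-zero integer, and put
\[
P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma(q)}\mathbf{1}_{[1,2]}(M\Im\gamma z)\,e(\mu\Re\gamma z/q).
\]
Unfolding gives $\langle\Psi,P\rangle=q\Sigma+O(H^{O(1)}M^\epsilon)$. When we unfold $\langle P,P\rangle$, the identity contributes $O(qM)$. Matrices with lower left entry $c'\ne0$ contribute only if $|c'|\le M$. They give an integral of size $O(M/|c'|)$ times
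\[
\sum_{\substack{d\bmod|c'|q,\ (d,c'q)=1\\ d\equiv1\,(q)}}e\Bigl(\frac{\mu(d+\bar d)}{c'q}\Bigr)\ll|\mu|^{1/2}|c'q|^{1/2+\epsilon}.
\]
Here we detected the congruence by additive characters and used Weil's bound. Thus $\langle P,P\rangle\ll H^{O(1)}M^{3/2+\epsilon}$. The covolume of $\Gamma(q)$ is $O(q^3)$, so \eqref{eq:corr} follows from the Cauchy--Schwarz inequality.

Now take $0\le c<Q$, replace $n$ by $Qn+c$ in the lemma, insert the weight $w(n/M)$ with $M=N/Q$, and expand the square. For $r_1\ne r_2$, the forms $r_iQn+r_ic+h$ have determinant $Qh(r_1-r_2)\ne0$. By \eqref{eq:corr} these terms total $O(M\sum|z_r|^2)$ if $\eta$ is small. On the diagonal we take out the factor $(rQ,rc+h)$, which divides $h(rc+h,Q)$. We then use Shiu's bound \cite{Sh}, namely $\sum_{n\le Y}d_2(an+b)^2\ll Y(\log Y)^3$ for coprime $a,b\le Y^{1/2}$.
\end{proof}

We do not have such orthogonality over primes. As a substitute we find progressions of primes on which one of the sequences is much larger than the others. The lower bound for $|\lambda(n)|$ in the proof is in the spirit of \cite{LRS}. Put
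\[
\cL(x):=\log x\,\log\log x .
\]

\begin{lemma}\label{lem:primes}
Let $B\ge1$. There are $\eta_0,C>0$ such that for every large $X$ one can find $Q\le\exp(C\cL(X))$ and reduced classes $c_1,\ldots,c_J$ modulo $Q$ with the following properties.

$(a)$ Let $m\le e^{\eta_0X}$ have no prime factor $\le Q$. Let $e^{X/2}\le P\le e^{3X}$, and let $I\subset[P,2P]$ be an interval of length at least $PX^{-B}$. Then at least $P/(QX^{B+2})$ primes $p\in I$ satisfy $pm\equiv c_j\pmod Q$ and $|u(p)\lambda(pm+h_j)|\ge X^B$.

$(b)$ If $r\ge1$ and $rh_j\ne h_i$, then $d_2((rc_j+h_i,Q))\ll r^\epsilon$.

$(c)$ If $rh_j=h_i$ and $n\equiv c_j\pmod Q$, then $\lambda(rn+h_i)\ll|\lambda(n+h_j)|$.
\end{lemma}

\begin{proof}
Thorner's effective Sato--Tate theorem \cite[Theorem 1.1]{Th} counts the primes $\ell\le Y$ with $\lambda(\ell)$ in a given interval with error $O(\pi(Y)\log\log Y/\sqrt{\log Y})$. In particular,
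\[
\#\{\ell\le Y:|\lambda(\ell)|\le t\}\ll\pi(Y)\bigl(t+(\log Y)^{-1/3}\bigr).
\]
Call an odd prime $\ell$ bad if $|\lambda(\ell)|<1/\log\ell$, and put $\varrho(\ell)=\min(\log^+|\lambda(\ell)|^{-1},\log\log\ell)$. It follows that
\begin{equation}\label{eq:bad}
\sum_{\ell\text{ bad}}\frac1\ell<\infty,\qquad\sum_{2<\ell\le Y}\varrho(\ell)\ll\pi(Y).
\end{equation}

Fix a large $w\ge h_J$ and let $Q_0=8\prod_{2<\ell\le w}\ell$. For each $j$ there is a reduced class modulo $Q_0$ on which $n+h_j$ is $t_j$ times a number coprime to $Q_0$, where $t_j\in\{1,2,4\}$ and $\lambda(t_j)\ne0$. For odd $h_j$ this uses $\lambda(4)=\lambda(2)^2-1$. Let $v=\lceil B'\log X\rceil$ with $B'$ large, and let $q$ be a product of $v$ distinct primes $\ell\in(v^2,v^3]$ with $|\lambda(\ell)|\ge3/2$. Put $Q=Q_0q^2$, so that $X<Q\le\exp(C\cL(X))$. Let $c_j$ lie in the above class modulo $Q_0$ and satisfy $c_j\equiv q-h_j\pmod{q^2}$. Then $(b)$ holds because $(rc_j+h_i,Q)$ divides $Q_0(h_i-rh_j)^2$. In $(c)$ we have $r\le w$, so $\lambda(rn+h_i)=\lambda(n+h_j)\lambda(rt_j)/\lambda(t_j)$.

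By Page's theorem, at most one primitive character of conductor $\le\exp((\log X)^2)$ has a real zero exceeding $1-c(\log X)^{-2}$. For large $X$ its conductor does not divide $Q_0$, and by avoiding one prime in the choice of $q$ we ensure that it does not divide $Q$. The functions $L(s,\mathrm{sym}^2f\otimes\chi)$ have no exceptional zeros \cite{Ba}. Since $\lambda(p)^2=1+\lambda_{\mathrm{sym}^2f}(p)$, the prime number theorem \cite[Chapter 5]{IK} gives
\[
\sum_{p\le Y,\ p\equiv a\,(Q)}u(p)^2\log p=\frac Y{\varphi(Q)}+O\bigl(Ye^{-c\sqrt X}\bigr)\qquad((a,Q)=1,\ \log Y\asymp X)
\]
for both choices of $u$. Put $N_0=|I|/(\varphi(Q)\log P)$. As $u(p)^2\le4$, at least $N_0/6$ primes $p\in I$ have $pm\equiv c_j\pmod Q$ and $|u(p)|\ge1/2$. For these write $pm+h_j=t_jqn$. Then $(n,Qm)=1$ and $n\le P^{1+3\eta_0}$.

Suppose that $n=k\ell$ with $\ell>P^{1-\eta_0}$. For given $k\le P^{4\eta_0}$, the prime $p$ lies in one class modulo $Qk$. The upper bound sieve for two linear forms \cite{HR} leaves $O_w(N_0k\varphi(k)^{-2}/\log P)$ choices, since $qm/\varphi(qm)\ll1$. In total this excludes $O_w(\eta_0N_0)$ primes.

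By the Brun--Titchmarsh inequality, the number of $p$ with $d\mid n$ is $O(N_0/\varphi(d))$ for $d\le P^{1/2}$ and $O(N_0/(\eta_0\varphi(d)))$ for $d\le P^{1-\eta_0}$. Trivially, only $O(P^{3/4})$ primes $p$ have $\ell^2\mid n$ for some $\ell>P^{1/4}$. So by \eqref{eq:bad}, if we choose first $w$ large and then $\eta_0$ small, all but $N_0/25$ of our primes give a squarefree $n$ with no bad prime factor and no prime factor above $P^{1-\eta_0}$. The same bounds show that the sum of $\sum_{\ell\mid n}\varrho(\ell)$ over these primes is $O(N_0\log X)$. Hence at least $N_0/10$ of them have $|\lambda(n)|\ge X^{-C_0}$, where $C_0$ depends only on $f$. For these, $|u(p)\lambda(pm+h_j)|\gg(3/2)^vX^{-C_0}$, and $(a)$ follows if $B'$ is large.
\end{proof}

\section{Proof of Lemma \ref{lem:supp}}
Choose $\iota\in(0,1/100)$ with $1/2+6\iota<\sigma_1$ and $\sigma_2<1-6\iota$. Put
\[
\alpha=\tfrac12+5\iota,\qquad\beta=1-5\iota,\qquad B=20J+40 .
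\]
Take $\eta$ and $\eta_0$ from Section 3 and an integer $L$ with $2^L\ge20/\eta$. Put
\[
\eta_1=\iota\eta2^{-L}/10,\qquad\eta_2=\min(\eta_0/4,\ \iota\eta_1/100).
\]
We shall then choose, in this order, a large $A$, a small $\rho\in(0,\eta_2]$ and a large even integer $x_0$. Implied constants are independent of $x_0$, and of the function $\theta$ and the vectors $z,z'$ introduced below. The symbol $o(\cdot)$ refers to $x_0\to\infty$, uniformly in $x\ge x_0/2$.

We begin with a continuous form of the usual denseness lemma (compare \cite{An,St}).

\begin{lemma}\label{lem:lap}
Let $c>0$. Every entire function is a uniform limit on $\mathcal{R}$ of functions $\int H(t)e^{-st}dt$, where $H$ is measurable, has compact support in $[x_0,\infty)$, and satisfies $|H(t)|\le ce^{\beta t}$.
\end{lemma}

\begin{proof}
These functions form a convex balanced set. Suppose that an entire function $g$ is outside its closure. By the Hahn--Banach theorem there is a measure $\mu$ on $\mathcal{R}$ with $\int g\,d\mu\ne0$ and $\int_0^\infty|\hat\mu(t)|e^{\beta t}dt<\infty$, where $\hat\mu(t)=\int e^{-st}d\mu(s)$. Then $\int_0^\infty\hat\mu(t)e^{\zeta t}dt$ is analytic for $\Re\zeta<\beta$, and it equals $\int(s-\zeta)^{-1}d\mu(s)$ for $\Re\zeta<\sigma_1$. Since $\beta>\sigma_2$, this Cauchy transform extends from the complement of $\mathcal R$ to an entire function vanishing at infinity. So $\mu$ annihilates all polynomials, and hence $g$, a contradiction.
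\end{proof}

\subsection*{Weights}
Let $\theta\colon(0,\infty)\to[\alpha,\beta]$ be continuous and piecewise smooth, and put $W(x)=x\theta(x)$. We require that $\theta=\alpha$ outside $[x_0,x_1]$ for some integer $x_1$, and that
\begin{gather}
\tfrac12+4\iota\le W'(x)\le1-5\iota,\label{eq:W1}\\
\theta'(x)\ge-\rho/(x\cL(x))\qquad(x\ge x_0),\label{eq:W2}\\
\theta(\xi)-\theta(x)\le\rho\qquad(\tfrac14\log x\le\xi\le x).\label{eq:W3}
\end{gather}
For every $x_*>x_0$ there is such a function with
\begin{equation}\label{eq:W4}
W(x)=\alpha x_0+\beta(x-x_0)\qquad(x_0\le x\le x_*).
\end{equation}
Indeed, $\theta$ increases on $[x_0,x_*]$, and afterwards we bring it back to $\alpha$ in finitely many stages. During a stage we have equality in \eqref{eq:W2} until $\theta$ has dropped by $\rho$ or reached $\alpha$. This happens because $\int^\infty dx/(x\cL(x))=\infty$. After a stage ending at $\xi$, we keep $\theta$ constant up to $e^{4\xi}$.

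For an integer $x\ge x_0/2$, let $\psi_{x,0},\ldots,\psi_{x,x}$ be the orthonormal Legendre polynomials of degrees $0,\ldots,x$ on $[x,x+1)$, extended by zero. They are $O(x^{1/2})$, and their derivatives are $O(x^{5/2})$. For $\nu=(j,x,v)$ with $0\le v\le x$, write $\psi_\nu=\psi_{x,v}$ and
\[
\Lambda_\nu(\omega):=\sum_na_j(n)\omega(n)\psi_\nu(\log n),\qquad w_\nu:=x^{10j}e^{W(x)}.
\]
Our aim is to prescribe the numbers $\Lambda_\nu$ with $x_0\le x<x_1$.

\subsection*{Auxiliary primes}
For large $l$, let $Q_l$ and $c_{l,j}$ be given by Lemma \ref{lem:primes} with $X=2^l$. A positive proportion of primes have $|u(\ell)|\ge1/2$. So, if $A$ is large, the pigeonhole principle gives $y_l\asymp\exp(A\cL(2^l))$, a number $\upsilon_l\in[1/2,2]$, and a set $S_l$ of $s_l=\lfloor y_l^{1-\iota}\rfloor$ primes, all congruent modulo $Q_lQ_{l+1}\cdots Q_{l+L}$, such that
\[
y_l\le\ell\le y_l(1+2^{-20l}),\qquad\upsilon_l\le|u(\ell)|\le\upsilon_l(1+2^{-2l})\qquad(\ell\in S_l).
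\]
The sets $S_l$ are disjoint. We call their elements auxiliary primes; there are $O(Y^{1-\iota})$ of them up to $Y$. Put $k_l=\lfloor\eta_22^l/\log y_l\rfloor$.

For an integer $x\ge x_0$ with $2^i\le x<2^{i+1}$, let $I(x)=\{i-L,\ldots,i\}$. Let $\cM_x$ consist of the squarefree integers having exactly $k_l$ prime factors from $S_l$ for each $l\in I(x)$, and no other prime factors. Put $M_x=\prod_{l\in I(x)}y_l^{k_l}$ and $P_x=e^x/M_x$. All $m\in\cM_x$ are congruent modulo $Q_i$, and they satisfy
\[
m\le e^{2\eta_2x},\qquad\log m=\log M_x+O(x^{-19}).
\]

\subsection*{The bias}
For $x_0\le x<x_1$, divide $[x,x+1)$ into $x^{10}$ equal intervals $\Delta$. We call $\fc=(j,x,\Delta)$ a cell of scale $x$. Let $\cP_\fc$ be the set of non-auxiliary primes $p$ such that $\log(pM_x)$ lies in the middle half of $\Delta$ and $pm\equiv c_{i,j}\pmod{Q_i}$ for $m\in\cM_x$. Then $\log pm\in\Delta$. By Lemma \ref{lem:primes}$(a)$,
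\begin{equation}\label{eq:V}
V_{\fc,m}:=\sum_{p\in\cP_\fc}u(p)^2\lambda(pm+h_j)^2\gg x^{B-2}P_x/Q_i\qquad(m\in\cM_x).
\end{equation}
Define
\[
\phi_{\fc,m}(p):=\frac{u(p)\lambda(pm+h_j)}{u(m)V_{\fc,m}}\mathbf{1}_{\cP_\fc}(p),\qquad
\Phi_\fc(p):=\frac1{|\cM_x|}\sum_{m\in\cM_x}\overline{\omega(m)}\,\phi_{\fc,m}(p).
\]

Let $z=(z_\nu)$ and $z'=(z'_\nu)$ be complex vectors, supported on the indices with $x_0\le x<x_1$, such that
\begin{equation}\label{eq:poly}
|z_\nu|,\ |z'_\nu|\le x^3w_\nu .
\end{equation}
Put $H_j=\sum_{x,v}z_{(j,x,v)}\psi_{x,v}$ and $z_\fc=\int_\Delta H_j(t)dt$, and define $z'_\fc$ in the same way. Note that
\begin{equation}\label{eq:H}
H_j(t)\ll x^{10j+9/2}e^{W(x)}\qquad(x\le t<x+1).
\end{equation}
Now set
\[
\delta_p:=\sum_\fc z_\fc\Phi_\fc(p),\qquad\delta'_p:=\sum_\fc z'_\fc\overline{\Phi_\fc(p)},\qquad
\omega_{z,z'}(p):=\frac{\omega(p)+\delta_p}{1+\delta'_p\omega(p)},
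\]
and extend $\omega_{z,z'}$ completely multiplicatively. If $p\in\cP_\fc$, then $(1-2\eta_2)x\le\log p\le x+1$ and $|\Phi_\fc(p)|\le e^{o(x)}/p$. Hence
\begin{equation}\label{eq:delta}
|\delta_p|,\ |\delta'_p|\le p^{\theta(\log p)-1+4\eta_2}\le p^{-\iota}.
\end{equation}
Both numbers vanish unless $p$ is non-auxiliary and $e^{2x_0/3}<p\le e^{x_1}$. If $z'=\bar z$, then $\delta'_p=\overline{\delta_p}$, so $\omega_{z,\bar z}\in\Omega$. The following estimate is proved in Section 5. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

\begin{lemma}\label{lem:main}
For all fixed $z,z'$ satisfying \eqref{eq:poly} and every $\nu=(j,x,v)$ with $x\ge x_0/2$,
\[
\bigl\|\Lambda_\nu(\omega_{z,z'})-z_\nu\bigr\|\ll x^{-3}w_\nu .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:supp}]
The function $\Lambda_\nu(\omega_{z,z'})-z_\nu$ is holomorphic on the polydisc \eqref{eq:poly}. By Cauchy's formula, its maximum modulus on the smaller polydisc with radii $w_\nu$ is at most $\prod_{x\ge x_0}(1-x^{-3})^{-2J(x+1)}\ll1$ times its mean modulus on the distinguished boundary of \eqref{eq:poly}. We apply Lemma \ref{lem:main} and Markov's inequality, and sum over $\nu$. Outside a set of $\omega$ of measure $O(1/x_0)$, we obtain
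\begin{equation}\label{eq:good}
|\Lambda_\nu(\omega_{z,\bar z})-z_\nu|\le w_\nu/2
\end{equation}
for all $\nu$, and for all $z$ in the polydisc $\mathcal{B}$ with radii $w_\nu$.

Let $F_j^\flat(s;\omega)$ be the part of \eqref{eq:blocks} with $x<x_0/2$. It involves finitely many coordinates of $\omega$, none of which is changed in $\omega_{z,\bar z}$. By Lemma \ref{lem:lap} and compactness, there is an integer $x_*$ such that for every $\omega$ we can find $H_j^0$, supported in $[x_0,x_*)$, with $|H_j^0(t)|\le e^{\alpha x_0+\beta(t-x_0)}/10$ and
\begin{equation}\label{eq:target}
\max_{s\in\mathcal{R}}\Bigl|F_j^\flat(s;\omega)+\int H_j^0(t)e^{-st}dt-g_j(s)\Bigr|<\varepsilon/2 .
\end{equation}
Choose $\theta$ as in \eqref{eq:W4}. Then $z_\nu^0:=\int H_j^0\psi_\nu\,dt$ satisfies $|z_\nu^0|\le w_\nu/2$.

Let $\omega$ satisfy \eqref{eq:good}. The continuous map $z\mapsto(z_\nu^0+z_\nu-\Lambda_\nu(\omega_{z,\bar z}))_\nu$, where $x_0\le x<x_1$, sends $\mathcal{B}$ into itself. By Brouwer's theorem it has a fixed point $z$. For $\omega^*=\omega_{z,\bar z}$ we have $\Lambda_\nu(\omega^*)=z_\nu^0$ if $x_0\le x<x_1$. For all other $x\ge x_0/2$, \eqref{eq:good} gives $|\Lambda_\nu(\omega^*)|\le x^{10J}e^{\alpha x}$.

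By Taylor's theorem, for $s\in\mathcal{R}$ the function $e^{-st}$ differs on $[x,x+1)$ by $O(e^{-2x})$ from its projection onto the span of the $\psi_{x,v}$. The coefficients of this projection are $O(e^{-\sigma_1x})$. Therefore
\[
F_j(s;\omega^*)-F_j^\flat(s;\omega)-\int H_j^0(t)e^{-st}dt\ll\sum_{x\ge x_0/2}\bigl(x^{10J+1}e^{(\alpha-\sigma_1)x}+e^{-x/2}\bigr).
\]
For large $x_0$, this and \eqref{eq:target} give $|F_j(s;\omega^*)-g_j(s)|<\varepsilon$ on $\mathcal{R}$.

Finally, $\omega^*$ agrees with $\omega$ at the primes above $e^{x_1}$. The integers in the $x$-th block of \eqref{eq:blocks} have only polynomially many different $e^{x_1}$-smooth parts. So the argument following \eqref{eq:blocks} shows that, for almost every $(\omega(p))_{p>e^{x_1}}$, the series converges uniformly in $s$ and in the finitely many remaining coordinates. It is then continuous in these coordinates. Thus, for a set of $(\omega(p))_{p>e^{x_1}}$ of positive measure, the inequality of Lemma \ref{lem:supp} holds on a non-empty open set of the remaining coordinates. Fubini's theorem completes the proof.
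\end{proof}

\section{Proof of Lemma \ref{lem:main}}
Write $\tilde\omega=\omega_{z,z'}$, $\psi=\psi_\nu$, $h=h_j$, $N=e^x$ and $\vartheta=\theta(x)+6\eta_2$. Call a sum negligible if its norm is $O(N^{\theta(x)-\eta_2})$. Since all biased primes exceed $e^{2x_0/3}$, a bounded factor for each biased prime factor of $n$ costs only $n^{o(1)}$. In particular $|\tilde\omega(n)|\le n^{o(1)}$.

We separate variables in the standard way. Smoothing on the scale $e^{-x-3}$ and using Fourier inversion, we have $\psi(\log n)=\int n^{it}d\mu(t)$ for all integers $n\ge1$, where $\mu$ has total mass $O(x^4)$. Likewise the condition $n<n'$, for $n,n'\le eN$, is an integral of $(n/n')^{it}$ against a measure of mass $O(x)$.

\subsection*{Step 1: a mean square inequality}
Write
\[
\tilde\omega(p)=\delta_p+Y_p,\qquad Y_p=\frac{(1-\delta_p\delta'_p)\omega(p)}{1+\delta'_p\omega(p)},
\]
and extend $\delta$ and $Y$ completely multiplicatively. Then
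\begin{equation}\label{eq:expand}
\tilde\omega(n)=\sum_{dg=n}C(d,g)Y(d)\delta(g),\qquad C(d,g)=\prod_p\binom{v_p(dg)}{v_p(d)},
\end{equation}
and $C(d,g)\le n^{o(1)}$ if $\delta(g)\ne0$. We write $\delta(g;\omega)$ to show the dependence on $\omega$. We claim that for constants $c(d,g)$ supported on $dg\le eN$,
\begin{equation}\label{eq:dec}
\Bigl\|\sum_{d,g}c(d,g)Y(d)\delta(g)\Bigr\|\le N^{4\eta_2}\sup_{\omega'\in\Omega}\Bigl(\sum_d|U_d|^2\Bigr)^{1/2},
\end{equation}
where $U_d:=\sum_gc(d,g)\delta(g;\omega')$.

Indeed, $\delta(g)$ is a linear combination of the $\overline{\omega(m)}$ with $m\le N^{3\eta_2}$. Hence
\[
\delta(g;\omega)=\int_\Omega\delta(g;\omega')\sum_{m\le N^{3\eta_2}}\omega'(m)\overline{\omega(m)}\,dm_H(\omega'),
\]
and it suffices to show that $\|\sum U_dY(d)\|^2\le N^{o(1)}\sum|U_d|^2$ for fixed $\omega'$. Fix the auxiliary coordinates of $\omega$. For a biased prime, $Y_p/2$ is a holomorphic self-map of the disc in the variable $\omega(p)$, and it fixes $0$. By Littlewood's subordination theorem, replacing $Y_p$ by $2\omega(p)$ does not decrease the norm. For the other primes $Y_p=\omega(p)$. The claim now follows from orthogonality.

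By \eqref{eq:W3} and \eqref{eq:delta}, we have $|\delta_p|\le p^{\vartheta-1}$ for $x^{1/4}<p\ll N$. There are only $N^{o(1)}$ integers $\ll N$ composed of primes $\le x^{1/4}$. So, uniformly in $\omega'$,
\begin{equation}\label{eq:l2}
\sum_{g\le G}|\delta(g;\omega')|^2\le N^{o(1)}G^{2\vartheta-1}\qquad(G\ll N).
\end{equation}
If $|c(d,g)|\le N^{o(1)}$, this gives $|U_d|\le N^{o(1)}(N/d)^\vartheta$, whence
\begin{equation}\label{eq:tail}
\Bigl(\sum_{d>D}|U_d|^2\Bigr)^{1/2}\le N^{\vartheta+o(1)}D^{-5\iota}.
\end{equation}
Taking $D=N^{\eta_1/2}$, we see that the sum in \eqref{eq:dec} is negligible provided that
\begin{equation}\label{eq:crit}
|U_d|\le N^{\vartheta-\eta_1/2+o(1)}\qquad\text{for all $d$ and $\omega'$.}
\end{equation}

\subsection*{Step 2: removing the negligible terms}
By \eqref{eq:l2} and the Cauchy--Schwarz inequality, \eqref{eq:crit} holds for the part of $\Lambda_\nu(\tilde\omega)$ coming from any set of $O(N^{1-\eta_1})$ integers. So we may discard any set of integers whose squarefull part exceeds $N^{\eta/4}$.

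Write $n=rb$, where $r$ is the $N^{\eta/4}$-smooth part of $n$. Suppose first that $r>N^{\eta_1}$. Multiply the prime powers exactly dividing $n$, in increasing order of the primes, until the product $n_1$ exceeds $N^{\eta_1}$. Put $n_2=n/n_1$. Then $n_1$ runs over a fixed set, and the only condition on $n_2$ is that its least prime factor exceeds the greatest prime factor of $n_1$. By the previous paragraph we may assume that $n_1\le N^{\eta/2}$.

In $U_d$, fix the factorization $d=d_1d_2$ with $d_i\mid n_i$, restrict $n_1$ to a dyadic range $n_1\asymp N_1$, and separate variables. This costs $N^{o(1)}$ and leaves bilinear forms $\sum\xi_1(n_1)\xi_2(n_2)\lambda(n_1n_2+h)$. By \eqref{eq:l2}, the product of the $\ell^2$-norms of $\xi_1$ and $\xi_2$ is at most $N^{\vartheta-1/2+o(1)}$. Lemma \ref{lem:orth} with $Q=1$ therefore gives $|U_d|\le N^{\vartheta+o(1)}N_1^{-1/2}$. This implies \eqref{eq:crit}.

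Now let $r\le N^{\eta_1}$. We expand only $\tilde\omega(b)$ by \eqref{eq:expand}. A term with $d>1$ has $d>N^{\eta/4}$. These terms are negligible, by \eqref{eq:dec}, \eqref{eq:tail} and trivial summation over $r$. So $\tilde\omega(b)$ may be replaced by $\delta(b)$. Non-squarefree $b$ then contribute at most $N^{\vartheta+\eta_1-\eta/4+o(1)}$, so we may sum over ordered tuples of primes. Up to negligible sums, we obtain
\begin{equation}\label{eq:multi}
\Lambda_\nu(\tilde\omega)=\sum_{1\le q\le5/\eta}\frac1{q!}\sum_{\fc_1,\ldots,\fc_q}z_{\fc_1}\cdots z_{\fc_q}T(\fc_1,\ldots,\fc_q),
\end{equation}
where, with $b=p_1\cdots p_q$,
\[
T=\sum_{r\le N^{\eta_1}}\tilde\omega(r)u(r)\sum_{p_1,\ldots,p_q>N^{\eta/4}}\lambda(rb+h)\psi(\log rb)\prod_{t=1}^qu(p_t)\Phi_{\fc_t}(p_t).
\]

\subsection*{Step 3: the multinomial gain}
Let $x^{(t)}$ be the scale of $\fc_t$ and put $\bar x=\sum_tx^{(t)}$. We may assume that $\eta x/5\le x^{(t)}\le2x$, since otherwise $T=0$. By the choice of $L$, any two of the sets $I(x^{(t)})$ intersect. Let $I$ be their union. If $l\in I$ belongs to $q_l$ of them, put
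\[
K_l=q_lk_l,\qquad\mu_l=\frac{K_l!}{(k_l!)^{q_l}},\qquad N_l(d)=\frac{s_l^d}{d!}.
\]
From now on, $Z$ denotes a quantity at most $\exp(C\cL(x))$, not always the same, with $C$ independent of $A$ and $\rho$. It absorbs the moduli $Q_i$ and fixed powers of $x$.

The number $s_l$ exceeds any fixed power of $x$. Hence
\[
\mathbf{M}:=\prod_t|\cM_{x^{(t)}}|\asymp\prod_{l\in I}\mu_lN_l(K_l).
\]
Moreover, if $n$ runs over the products of $d\le x$ primes of $S_l$, repetitions allowed, then
\begin{equation}\label{eq:count}
\sum_n|u(n)|^a\ll\upsilon_l^{ad}N_l(d)\qquad(a=1,2).
\end{equation}
Indeed, there are at most $(2\sqrt{s_l})^k$ possible squarefull parts with $k$ prime factors, and these $n$ contribute $\ll(32d/\sqrt{s_l})^k$ times the right side.

Write $r=r_*r'$, where $r_*$ is the part of $r$ composed of primes of $\bigcup_{l\in I}S_l$. A prime dividing $r'$ belongs only to cells of scale at most $2\eta_1x$, whereas $2^l\ge\eta2^{-L}x/10>2\eta_1x$ for $l\in I$. Therefore \emph{$\tilde\omega(r')$ does not depend on the coordinates $\omega(\ell)$ with $\ell\in S_l$, $l\in I$}.

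For $\bd=(d_l)_{l\in I}$, let $T_\bd$ be the part of $T$ in which $r_*$ has $d_l$ prime factors from $S_l$, counted with multiplicity. At most $Z$ vectors $\bd$ occur. In $T_\bd$ we have
\begin{equation}\label{eq:R}
r'\asymp R:=e^{x-\bar x}\prod_{l\in I}y_l^{K_l-d_l},
\end{equation}
so we may assume that $R\gg1$. Let $I_-=\{l\in I:d_l<K_l\}$ and $I_+=I\setminus I_-$, and factor $r_*=r_-r_+$ accordingly.

Consider functions of $(p_1,\ldots,p_q)\in\prod_t\cP_{\fc_t}$, with the $\ell^2$ inner product and norm $|\cdot|_2$. For $\bfm=(m_t)\in\prod_t\cM_{x^{(t)}}$, let $v_\bfm$ be the real function $\prod_tu(p_t)\phi_{\fc_t,m_t}(p_t)$. Put $\mathbf{P}=\prod_tP_{x^{(t)}}$. Apply Lemma \ref{lem:orth} with $Q=1$ and \eqref{eq:V} in each variable $p_t$. By duality, every function $\Xi$ satisfies
\begin{equation}\label{eq:bessel}
\sum_\bfm|\langle\Xi,v_\bfm\rangle|^2\le Z\,\mathbf{P}^{-1}|\Xi|_2^2\prod_{l\in I}\upsilon_l^{-2K_l}.
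\end{equation}
We have
\[
T_\bd=\frac1{\mathbf{M}}\sum_{r_-}\omega(r_-)u(r_-)\sum_\bfm\overline{\omega(m_1\cdots m_q)}\,\langle\Xi_{r_-},v_\bfm\rangle,
\]
where $\Xi_{r_-}$ vanishes unless all $p_t>N^{\eta/4}$, and is then given by
\[
\Xi_{r_-}=\sum_{r_+,\,r':\ r\le N^{\eta_1}}\tilde\omega(r_+r')u(r_+r')\lambda(rb+h)\psi(\log rb).
\]
Lemma \ref{lem:orth} in the variable $b\asymp\mathbf{P}$, together with \eqref{eq:count}, gives
\begin{equation}\label{eq:Xi}
|\Xi_{r_-}|_2^2\le Z\,\mathbf{P}R^{1+\iota}\prod_{l\in I_+}\upsilon_l^{2d_l}N_l(d_l).
\end{equation}

We sum over $r_-$ by the triangle inequality and \eqref{eq:count}. For each $r_-$, we average the squared modulus of the $\bfm$-sum over the coordinates in $\bigcup_{l\in I_-}S_l$, on which $\Xi_{r_-}$ does not depend. Two terms are orthogonal unless their products $m_1\cdots m_q$ have the same $I_-$-part. The number of $\bfm$ with a given $I_-$-part is at most $\prod_{I}\mu_l\prod_{I_+}N_l(K_l)$. So the Cauchy--Schwarz inequality, \eqref{eq:bessel} and \eqref{eq:Xi} yield
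\[
\|T_\bd\|\le ZR^{(1+\iota)/2}\prod_{l\in I}\frac{\upsilon_l^{d_l-K_l}}{\mu_l^{1/2}}\prod_{l\in I_-}\frac{N_l(d_l)}{N_l(K_l)}\prod_{l\in I_+}\Bigl(\frac{N_l(d_l)}{N_l(K_l)}\Bigr)^{1/2}.
\]
Apart from $\mu_l^{-1/2}$, the factors belonging to $l$ are at most
\begin{align*}
(2x/s_l)^{K_l-d_l}&\le y_l^{-(1-2\iota)(K_l-d_l)}&&(l\in I_-),\\
(2\sqrt{s_l})^{d_l-K_l}&\le y_l^{(d_l-K_l)/2}&&(l\in I_+).
\end{align*}
On the other hand, \eqref{eq:W1} and \eqref{eq:R} imply
\begin{equation}\label{eq:Wlow}
e^{W(x)-W(\bar x)}\gg R^{1/2+4\iota}\prod_{l\in I_+}y_l^{(1/2+4\iota)(d_l-K_l)}\prod_{l\in I_-}y_l^{-(1-5\iota)(K_l-d_l)}.
\end{equation}
We conclude that
\begin{equation}\label{eq:key}
\|T_\bd\|\le Ze^{W(x)-W(\bar x)}\prod_{l\in I}\mu_l^{-1/2}y_l^{-3\iota|d_l-K_l|}.
\end{equation}

Suppose that $q\ge2$. Then $q_l\ge2$ for some $l$, so
\[
\mu_l\ge2^{k_l}\ge\exp(cx/\cL(x))
\]
with $c>0$ independent of $\rho$. By \eqref{eq:W2},
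\[
\sum_tW(x^{(t)})-W(\bar x)=\sum_tx^{(t)}\bigl(\theta(x^{(t)})-\theta(\bar x)\bigr)\le C_\eta\,\rho x/\cL(x).
\]
By \eqref{eq:H}, the sum of $|z_\fc|$ over the cells of scale $x^{(t)}$ is at most $Ze^{W(x^{(t)})}$. So, if $\rho$ is small, the terms of \eqref{eq:multi} with $q\ge2$ have total norm at most $Z\exp(W(x)-cx/(4\cL(x)))\ll x^{-3}w_\nu$.

\subsection*{Step 4: the linear terms}
Let $q=1$ and $\fc_1=\fc=(j',x',\Delta)$. If $\bd\ne(K_l)$, then \eqref{eq:key} contains a factor $y_l^{-3\iota}\le\exp(-2\iota A\cL(x))$. For large $A$ this outweighs $Z$, so these terms contribute $O(x^{-3}w_\nu)$.

Let $\bd=(K_l)$, so that $R=e^{x-x'}$, and write $m'$ for $r_*$. Then
\[
T_\bd=\frac1{|\cM_{x'}|}\sum_{m,m'}\omega(m')\overline{\omega(m)}\,G(m',m),
\]
where
\[
G(m',m)=u(m')\sum_pu(p)\phi_{\fc,m}(p)\sum_{r'}\tilde\omega(r')u(r')\lambda(m'r'p+h)\psi(\log m'r'p).
\]
The numbers $G(m',m)$ do not depend on the coordinates in $\bigcup_{l\in I}S_l$. By \eqref{eq:bessel}, Lemma \ref{lem:orth} and \eqref{eq:count}, we have $\sum_{m,m'}|G(m',m)|^2\le ZR^{1+\iota}|\cM_{x'}|$.

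The integers $m$ and $m'$ have equally many prime factors. So fixing a ratio $m'/m\ne1$ forces $m$ to be divisible by a given prime of some $S_l$, which leaves at most $|\cM_{x'}|k_l/s_l$ pairs. By orthogonality and the Cauchy--Schwarz inequality, the terms with $m'\ne m$ have norm at most $ZR^{(1+\iota)/2}\max_{l\in I}s_l^{-1/2}$. By \eqref{eq:Wlow}, they too contribute $O(x^{-3}w_\nu)$ for large $A$.

It remains to evaluate
\[
G(m,m)=\frac1{V_{\fc,m}}\sum_{p\in\cP_\fc}u(p)^2\lambda(pm+h_{j'})\sum_{r'}\tilde\omega(r')u(r')\lambda(mr'p+h_j)\psi(\log mr'p).
\]
There are three kinds of terms.

First take those with $r'h_{j'}\ne h_j$. Apply the Cauchy--Schwarz inequality in $p$, and then Lemma \ref{lem:orth} on the progression containing $\cP_\fc$. By Lemma \ref{lem:primes}$(b)$ and \eqref{eq:V}, these terms are $O(x^{7-B/2}R^{1/2+\iota})$. By \eqref{eq:H} and \eqref{eq:Wlow}, their total contribution to \eqref{eq:multi} is
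\[
\ll x^{10J+13-B/2}e^{W(x)}\ll x^{-3}w_\nu .
\]

Next let $r'h_{j'}=h_j$ and $r'>1$. Then $j'<j$ and $x'=x+O(1)$. By Lemma \ref{lem:primes}$(c)$ this term is $O(x^{1/2})$. By \eqref{eq:H}, its total contribution is $\ll x^{10j'+5}e^{W(x)}\le x^{-5}w_\nu$.

Finally let $r'=1$ and $j'=j$. This term vanishes unless $x'=x$, and then it is a weighted average of values of $\psi$ on $\Delta$. The oscillation of $\psi$ on $\Delta$ is $O(x^{-15/2})$. Multiplying by $z_\fc$, summing over $\Delta$ and using \eqref{eq:H}, we obtain
\[
\int H_j(t)\psi(t)dt+O(x^{-3}w_\nu)=z_\nu+O(x^{-3}w_\nu).
\]
If $x\notin[x_0,x_1)$, there are no such cells and $z_\nu=0$. This proves Lemma \ref{lem:main}, and with it Theorem \ref{th:main}. \qed

\end{document}
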